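\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\dia}{\hfill$\diamond$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\pfc}[1]{\noindent\textit{Proof of Claim~\ref{#1}.}}
\newcommand{\LC}{\textup{\textsc{List 3-Colouring}}}

\title{Colouring $(P_3+P_5)$-Free Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \LC\ problem, each vertex of a graph has a list of colours from $\{1,2,3\}$, and we must choose a colour from every list so that adjacent vertices get different colours. Klimo\v{s}ov\'a, Mal\'ik, Masa\v{r}\'ik, Novotn\'a, Paulusma and Sl\'ivov\'a solved this problem in polynomial time for graphs with no induced $P_2+P_5$ and for graphs with no induced $P_3+P_4$. We give a short, elementary proof of their theorem. A single argument covers both classes, and in fact all graphs with no induced $P_3+P_5$. It relies only on 2-\textsc{Satisfiability} and a classical fact about dominating sets in $P_5$-free graphs.
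\end{abstract}

\section{Introduction}

A \emph{colouring} of a graph $G=(V,E)$ gives each vertex $u$ a colour $c(u)$ so that the two ends of every edge get different colours. It \emph{respects} an assignment $L$ of lists to the vertices if each $c(u)$ belongs to $L(u)$. We study the following problem.

\begin{center}
\fbox{\begin{minipage}{.93\textwidth}
\LC\\[2pt]
\begin{tabular}{rl}
\textit{Instance:} & a graph $G$ with a list $L(u)\subseteq\{1,2,3\}$ for each vertex $u$.\\
\textit{Question:} & does some colouring of $G$ respect $L$?
\end{tabular}
\end{minipage}}
\end{center}

We call a graph \emph{$H$-free} when none of its induced subgraphs is isomorphic to $H$. We write $P_t$ for the path with $t$ vertices and $+$ for disjoint union. Unless $H$ is a disjoint union of paths, \LC\ is NP-complete on $H$-free graphs; see the survey~\cite{GJPS}. Bonomo et al.~\cite{BCMSZ} found a polynomial-time algorithm for $H=P_7$. Klimo\v{s}ov\'a et al.~\cite{KMMNPS} then did so for $H=P_2+P_5$ and $H=P_3+P_4$, the last two open cases with at most seven vertices.

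Their theorem has since been generalized. Chudnovsky, Huang, Spirkl and Zhong~\cite{CHSZ} treated $H=P_6+rP_3$ for every fixed $r$. Very recently, Huang and Zhou~\cite{HZ} treated $H=P_t$ for every fixed $t$, following algorithms for $H=P_9$ by the same authors and by Xiao (see the references in~\cite{HZ}). Each of these results implies the theorem of~\cite{KMMNPS}. However, the proofs in~\cite{CHSZ,HZ,KMMNPS} are all long and use substantial tools; see Table~\ref{t-proofs}.

\begin{table}[ht]
\centering\small
\begin{tabular}{llp{8.3cm}}
\toprule
Proof & $H$ & Main ingredients\\
\midrule
\cite{KMMNPS} & $P_2+P_5$, $P_3+P_4$ & the algorithm for $P_7$-free graphs; thirteen rules and seven branchings\\
\cite{CHSZ} & $P_6+rP_3$ & the Ding--Seymour--Winkler theorem on hypergraphs; three successive reductions of precolourings\\
\cite{HZ} & $P_t$ & minimax, random sampling and the local lemma; a recursion on descriptions of boundaries\\
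here & $P_3+P_5$ & dominating sets in $P_5$-free graphs; two rules and three branchings\\
\bottomrule
\end{tabular}
\caption{Proofs that cover $(P_2+P_5)$-free and $(P_3+P_4)$-free graphs.}\label{t-proofs}
\end{table}

\subsection*{Our Results}

Our contribution is a short proof of the following theorem. Its second sentence is the main theorem of~\cite{KMMNPS}. It follows from the first because $P_2+P_5$ and $P_3+P_4$ are induced subgraphs of $P_3+P_5$.

\begin{theorem}\label{t-main}
There is a polynomial-time algorithm for \LC\ on $(P_3+P_5)$-free graphs. In particular, there is one on $(P_2+P_5)$-free graphs and on $(P_3+P_4)$-free graphs.
\end{theorem}

The main idea is the following. Suppose that we have coloured an induced $P_3+P_3$, and also every vertex with a neighbour in both of its paths. Then six more guesses split the uncoloured part of the graph into components that are $P_5$-free or have only lists of size~2. We show that we can either reach this situation or make every vertex with a list of size~3 have degree at most~2. No analysis of distance layers is needed, and the graph itself is never modified.

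Several ingredients come from earlier work. Branching down to lists of size~2 is the standard strategy for this problem. The argument for Claim~\ref{c-arms} is adapted from Branching~II of~\cite{KMMNPS}. Guessing mutually non-adjacent copies of $P_3$, in order to exclude a long induced path from the uncoloured part, appears in~\cite{CHSZ}. Property~(F) below is a variant of the frugality condition that Hajebi, Li and Spirkl~\cite{HLS} used for $rP_3$-free graphs.

\subsection*{Preliminaries}

We write $N[v]$ for the set consisting of a vertex $v$ and its neighbours. We identify a path with its vertex set. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. Thus a graph is $(P_3+P_5)$-free exactly when no induced $P_3$ is anticomplete to an induced $P_5$. A set $S$ is \emph{dominating} if every vertex outside $S$ has a neighbour in $S$.

\section{The Proof of Theorem~\ref{t-main}}

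We need two classical results. The first is a direct reduction to 2-\textsc{Satisfiability}. The second can be replaced by the short argument in the remark that ends this section.

\begin{theorem}[\cite{Ed86}]\label{t-2sat}
Instances of \LC\ in which all lists have size at most~$2$ can be solved in polynomial time.
\end{theorem}

\begin{theorem}[\cite{BT90}]\label{t-dom}
Every connected $P_5$-free graph has a dominating set that is a clique or induces a~$P_3$.
\end{theorem}

\noindent
\textit{Outline of the proof of Theorem~\ref{t-main}.}
In Phase~1 we guess a few two-coloured paths, after which all vertices with a list of size~3 have degree at most~3. In Phase~2 we lower this bound to~2, so that these vertices can be coloured last. Each of the two phases may instead stop early with an induced $P_3+P_3$ of the kind described above. Phase~3 deals with that outcome.

\head{Theorem~\ref{t-main} (restated).}
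\textit{There is a polynomial-time algorithm for \LC\ on $(P_3+P_5)$-free graphs. In particular, there is one on $(P_2+P_5)$-free graphs and on $(P_3+P_4)$-free graphs.}

\begin{proof}
Let $G$ be a $(P_3+P_5)$-free graph on $n$ vertices. The algorithm changes an instance only by deleting colours from lists, and $L$ always denotes the current lists. At the start, and after every change, we apply the following rule exhaustively.

\head{Rule 1 (propagation).} If $L(u)=\{i\}$, then delete $i$ from the list of every neighbour of $u$. If some list is empty, then abandon the current branch.

\medskip\noindent
A vertex is \emph{coloured} if its list has size~1, \emph{uncoloured} if its list has size~2 or~3, and \emph{full} if its list has size~3. Rule~1 guarantees the following.
\begin{itemize}
\item[$(*)$] A vertex coloured $i$ has no neighbour with $i$ in its list. Hence all neighbours of a full vertex are uncoloured, and all coloured neighbours of an uncoloured vertex have the same colour.
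\end{itemize}

\head{Definition (Easy instances).} Let $U$ be the subgraph of $G$ induced by the uncoloured vertices. The instance $(G,L)$ is \emph{easy} if each component of $U$ is $P_5$-free or has no full vertex of degree at least~3.

\begin{claim}\label{c-easy}
Easy instances can be recognized and solved in polynomial time.
\end{claim}

\pfc{c-easy}
Recognition is by brute force. By $(*)$, it suffices to solve each component $D$ of $U$ separately. If all full vertices of $D$ have degree at most~2, then they can be coloured greedily at the end, so we apply Theorem~\ref{t-2sat} to the rest of $D$. Now let $D$ be $P_5$-free. If $D$ has a clique of size~4, then the answer is no. Otherwise $D$ has a dominating set of size at most~3 by Theorem~\ref{t-dom}. We find such a set and try all its colourings. Each leaves only lists of size at most~2, so Theorem~\ref{t-2sat} applies.\dia

The algorithm creates polynomially many branches. It answers yes if and only if some branch ends in an easy yes-instance. As lists only shrink, a positive answer is always correct. So from now on we \emph{fix a colouring $c$ that respects the input lists}. We must show that some branch ends in an easy instance whose lists $c$ still respects.

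To \emph{guess} means to branch over all possibilities. We analyse only the branch in which all guesses about $c$ are correct. To \emph{give} colour $i$ to $v$ means to replace $L(v)$ by $L(v)\cap\{i\}$. To \emph{reveal} a set of constantly many vertices means to guess their colours under $c$ and give them these colours. Both revealing and Rule~1 preserve the fact that $c$ respects $L$.

\head{Definition (Separated pairs).} Two anticomplete induced copies $T,T'$ of $P_3$ form a \emph{separated pair} if their six vertices are coloured and no uncoloured vertex has a neighbour in both $T$ and $T'$.

\medskip\noindent
A separated pair stays separated when lists shrink. Whenever Phase~1 or~2 produces one, we go directly to Phase~3.

\subsection*{Phase 1. Reduce to full vertices of degree at most 3}

For distinct colours $i$ and $j$, an \emph{$ij$-$P_t$} is an induced $P_t$ on which $c$ uses only the colours $i$ and $j$. It is \emph{open} if each of its vertices has both $i$ and $j$ in its list. By $(*)$, a revealed $ij$-$P_t$ is anticomplete to every open $ij$-$P_3$. We aim for the following property.
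\begin{itemize}
\item[\textbf{(F)}] For all distinct colours $i$ and $j$, there is no open $ij$-$P_3$.
\end{itemize}

\head{Branching I} ($O(n^{18})$ branches)\\
For each of the three pairs $\{i,j\}$ in turn, we guess a case below that holds. This takes $O(n^6)$ branches per pair.
\begin{itemize}
\item[(a)] \emph{There is an $ij$-$P_5$.} We guess one and reveal it. As $G$ is $(P_3+P_5)$-free, no open $ij$-$P_3$ remains.

\item[(b)] \emph{No two $ij$-$P_3$s are anticomplete.} We guess an $ij$-$P_3$ and reveal it, or guess that there is none. Again, no open $ij$-$P_3$ remains.

\item[(c)] \emph{There is no $ij$-$P_5$, but there are two anticomplete $ij$-$P_3$s.} We guess two such paths $T,T'$ and reveal them. Let $v$ be any vertex with neighbours $x\in T$ and $x'\in T'$. Choose edges $xy$ of $T$ and $x'y'$ of $T'$. If $c(v)\in\{i,j\}$, then $c(y)=c(v)=c(y')$, so $yxvx'y'$ is an $ij$-$P_5$, a contradiction. Hence $c$ uses the third colour on every such vertex $v$, and we give all of them that colour. Now $T,T'$ is a separated pair, and we go to Phase~3.
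\end{itemize}
Suppose that case~(c) never occurs. Shrinking lists creates no open paths, so (F) holds. We apply the next rule once, to all full vertices simultaneously.

\head{Rule 2 (frequent colours).} If $w$ is full and a colour $i$ is in the lists of at least three neighbours of $w$, then delete $i$ from $L(w)$.

\begin{claim}\label{c-three}
After Rule~2, $c$ still respects $L$, and every full vertex has degree at most~$3$ in $G$.
\end{claim}

\pfc{c-three}
Consider a full vertex $w$ just before the rule is applied. Suppose that three neighbours of $w$ have $i=c(w)$ in their lists. Two of them, say $a$ and $a'$, have the same colour $j$ under $c$. Then $awa'$ is an open $ij$-$P_3$, contradicting~(F). So the rule does not delete $c(w)$.

If $w$ stays full, then each colour is in the lists of at most two neighbours of $w$, so the sizes of these lists sum to at most~6. Each of them has size at least~2 by $(*)$. Hence $w$ has at most three neighbours.\dia

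\subsection*{Phase 2. Reduce to full vertices of degree at most 2}

By Claim~\ref{c-three}, we can now afford to reveal all of $N[w]$ for a full vertex $w$. Call a vertex \emph{$i$-heavy} if it is full and at least two of its neighbours have colour $i$ under $c$.

\head{Branching II} ($O(n^4)$ branches)\\
For $i=1,2,3$ in turn, we guess whether there is an $i$-heavy vertex. If there is none, we move on to the next colour. Otherwise we guess an $i$-heavy vertex $w$ and reveal $N[w]$. This gives an induced path $T=awa'$ whose ends are coloured $i$.

We then compute the set $X$ of vertices that are still full and have two non-adjacent neighbours with $i$ in their lists. Every remaining $i$-heavy vertex belongs to $X$. We guess which of the following holds.
\begin{itemize}
\item[(a)] \emph{No vertex of $X$ has colour $i$ under $c$.} We delete $i$ from the lists of all vertices of $X$. No $i$-heavy vertex remains, and we move on to the next colour.

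\item[(b)] \emph{Some $w'\in X$ has $c(w')=i$.} We guess $w'$ and choose an induced path $T'=bw'b'$ with $i\in L(b)\cap L(b')$. We then reveal $N[w']$ and go to Phase~3, as the next claim permits.
\end{itemize}
In total we guess at most three vertices $w$ and one vertex $w'$.

\begin{claim}\label{c-pair}
In case~\textup{(b)}, the paths $T,T'$ form a separated pair.
\end{claim}

\pfc{c-pair}
When $T'$ was chosen, $w'$ was full. So at that time all three vertices of $T'$ were uncoloured and had $i$ in their lists. Hence they lie outside $N[w]$, which was already coloured, and by $(*)$ they are adjacent to neither $a$ nor $a'$. Thus $T$ and $T'$ are anticomplete.

Suppose that, after we reveal $N[w']$, an uncoloured vertex $v$ has a neighbour in both paths. As $v\notin N[w]\cup N[w']$, it is adjacent to an end of $T$ and to an end of $T'$. The former is coloured $i$. The latter is adjacent to $w'$, so it has another colour. This contradicts $(*)$.\dia

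Suppose that case~(b) never occurs. Shrinking lists creates no $i$-heavy vertices, so at the end there are none for any $i$. The neighbours of a full vertex $w$ therefore have pairwise distinct colours under $c$, all different from $c(w)$. Hence every full vertex has degree at most~2. The instance is easy, and the branch ends here.

\subsection*{Phase 3. Reduce an instance with a separated pair to an easy instance}

Let $T,T'$ be the separated pair found in Phase~1 or~2. An \emph{arm} at a vertex $x\in T\cup T'$ is a path $xvw$ in which $w$ is full (and so $v$ is uncoloured). Shrinking lists creates no arms.

\head{Branching III} ($O(n^6)$ branches)\\
For each of the six vertices $x\in T\cup T'$ in turn, we guess which of the following holds.
\begin{itemize}
\item[(a)] \emph{Every arm $xvw$ has $c(w)=c(x)$.} We give the colour of $x$ to all these vertices $w$.
\item[(b)] \emph{Some arm $xvw$ has $c(w)\neq c(x)$.} We guess such a vertex $w$ and reveal it.
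\end{itemize}

\begin{claim}\label{c-arms}
After $x$ has been processed, there is no arm at $x$.
\end{claim}

\pfc{c-arms}
This is clear in case~(a). Consider case~(b), and assume by symmetry that $x\in T$. Rule~1 colours $v$, so $v$ and $w$ now carry the two colours other than $c(x)$. Suppose that an arm $xv'w'$ remains. Both of these colours are in $L(v')$ and in $L(w')$, so $\{v,w\}$ is anticomplete to $\{v',w'\}$ by $(*)$.

At the start of Phase~3, both $w$ and $w'$ were full, so they have no neighbour in $T\cup T'$. At that time $v$ and $v'$ were uncoloured neighbours of $x\in T$, so they have no neighbour in $T'$. Hence $wvxv'w'$ is an induced $P_5$ anticomplete to $T'$, a contradiction.\dia

\begin{claim}\label{c-end}
After Branching~III, the instance is easy.
\end{claim}

\pfc{c-end}
Let $D$ be a component of $U$ that contains a full vertex $w$. It suffices to show that $D$ is anticomplete to $T\cup T'$, since then $D$ is $P_5$-free.

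Suppose not. Let $Q$ be a shortest path in $D$ from $w$ to the set of vertices that have a neighbour in $T\cup T'$. By symmetry, we may assume that the last vertex $v$ of $Q$ has a neighbour $x\in T$. Then $v$ has no neighbour in $T'$, and no other vertex of $Q$ has a neighbour in $T\cup T'$. As $w$ is full and there is no arm at $x$, the path $Q$ has at least three vertices. Let $xy$ be an edge of $T$. Since $x$ and $y$ have different colours, $v$ is not adjacent to $y$ by $(*)$. So $Q$ followed by $x$ and $y$ is an induced path on at least five vertices that is anticomplete to $T'$, a contradiction.\dia

In every case, the branch with correct guesses ends in an easy instance whose lists $c$ respects, and so the algorithm answers yes. Branchings~I--III create $O(n^{18+4+6})=O(n^{28})$ branches. Every change to the lists is computed in polynomial time from $G$, the current lists and the guesses. Together with Claim~\ref{c-easy}, this shows that the algorithm runs in polynomial time.
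\end{proof}

\head{Remark.}
In place of Theorem~\ref{t-dom}, Claim~\ref{c-easy} only needs that a connected $P_5$-free graph $D$ with a 3-colouring $f$ has a dominating set of bounded size. Here is a direct proof, by the standard private-neighbour argument.

Take an inclusion-minimal dominating set $S$ that induces a connected subgraph $D[S]$, and assume that $|S|\geq2$. A breadth-first search tree of $D[S]$ has depth at most~3. By minimality, each leaf $s$ has a neighbour $p(s)\notin S$ whose only neighbour in $S$ is $s$. Suppose that distinct leaves $s,t$ have $f(s)=f(t)$ and $f(p(s))=f(p(t))$. Then a shortest $s$--$t$ path in $D[S]$, extended by $p(s)$ and $p(t)$, is an induced path on at least five vertices, a contradiction. So there are at most six leaves, and $|S|\leq 1+6\cdot3=19$.

\section{Conclusions}

We reproved the theorem of Klimo\v{s}ov\'a et al.\ with three branchings and without the algorithm for $P_7$-free graphs. By the remark above, the only external result that the proof requires is Theorem~\ref{t-2sat}. The argument applies to all $(P_3+P_5)$-free graphs, to which the last phase of the proof in~\cite{KMMNPS} does not extend. It also lowers the number of branches from $O(n^{49})$ to $O(n^{28})$, a bound that we did not try to optimize.

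The number five enters through case~(c) of Branching~I and through Claims~\ref{c-arms} and~\ref{c-end}, each of which guarantees an induced path on only five vertices. We leave open whether similarly short proofs exist for $(P_3+P_6)$-free graphs and for $(P_4+P_4)$-free graphs, which are covered by~\cite{CHSZ} and~\cite{HZ}, respectively.

\begin{thebibliography}{9}

\bibitem{BT90}
G.~Bacs\'o and Zs.~Tuza.
Dominating cliques in $P_5$-free graphs.
\emph{Periodica Mathematica Hungarica}, 21:303--308, 1990.

\bibitem{BCMSZ}
F.~Bonomo, M.~Chudnovsky, P.~Maceli, O.~Schaudt, M.~Stein, and M.~Zhong.
Three-coloring and list three-coloring of graphs without induced paths on seven vertices.
\emph{Combinatorica}, 38:779--801, 2018.

\bibitem{CHSZ}
M.~Chudnovsky, S.~Huang, S.~Spirkl, and M.~Zhong.
List 3-coloring graphs with no induced $P_6+rP_3$.
\emph{Algorithmica}, 83:216--251, 2021. arXiv:1806.11196.

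\bibitem{Ed86}
K.~Edwards.
The complexity of colouring problems on dense graphs.
\emph{Theoretical Computer Science}, 43:337--343, 1986.

\bibitem{GJPS}
P.~A. Golovach, M.~Johnson, D.~Paulusma, and J.~Song.
A survey on the computational complexity of coloring graphs with forbidden subgraphs.
\emph{Journal of Graph Theory}, 84:331--363, 2017.

\bibitem{HLS}
S.~Hajebi, Y.~Li, and S.~Spirkl.
Complexity dichotomy for List-5-Coloring with a forbidden induced subgraph.
\emph{SIAM Journal on Discrete Mathematics}, 36:2004--2027, 2022. arXiv:2105.01787.

\bibitem{HZ}
S.~Huang and Y.~Zhou.
List 3-coloring graphs with no long induced paths.
Preprint, December 2026. arXiv:2612.45155.

\bibitem{KMMNPS}
T.~Klimo\v{s}ov\'a, J.~Mal\'ik, T.~Masa\v{r}\'ik, J.~Novotn\'a, D.~Paulusma, and V.~Sl\'ivov\'a.
Colouring $(P_r+P_s)$-free graphs.
\emph{Algorithmica}, 82:1833--1858, 2020. arXiv:1804.11091.

\end{thebibliography}

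\end{document}
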